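\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\title{Running Cracks in the Peridynamic Formulation:\\
Microscopic Radiation and the Failure of Griffith's Energy Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The motion of a crack is analyzed in bond-based peridynamics as the horizon tends to zero. The limit has been expected to obey Griffith's energy balance, with toughness equal to the work needed to break the bonds. We show that it does not. For any failure law and any history of motion at bounded speed, a straight crack that opens behind a process zone of the size of the horizon emits shear waves at the scale of the horizon, and their energy does not vanish in the limit. For steady flat cracks the limit is identified with the classical crack tip field, and its energy release rate is shown to be the work of separation plus a strictly positive radiated energy. Such cracks are then constructed, as exact solutions of the undamped equations with an irreversible interface law, at every positive speed below the Rayleigh speed. None exist from the Rayleigh speed up to the shear wave speed.
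\end{abstract}

\section{Introduction}

In the peridynamic theory of Silling \cite{Si} a crack advances because bonds break, and no kinetic relation is prescribed for its tip. The theory is calibrated by equating the fracture toughness $G_c$ with the work needed to break all bonds through a unit area \cite{SA}. Classical dynamic fracture mechanics instead postulates that the energy release rate $G$ of a running crack equals $G_c$, see \cite{Fr}. A basic question is whether the first theory reproduces the second as the horizon $\e$ tends to zero.

Alali and Lipton \cite{AL} found that in a heterogeneous medium with bond strength of order $\e^{-2}$ the microscopic dynamics changes the macroscopic law, and they anticipated other macroscopic laws under other scalings. The scaling relevant to fracture is $\e^{-4}$. For this scaling Lipton \cite{L1,L2} showed that limit evolutions have bounded Griffith energy and solve the elastic wave equation away from the crack. The traction-free condition on a straight crack is obtained in \cite{LJ2,LB}. In \cite{LJ1,JL} the relation $G=G_c$ is derived for a smooth cohesive law, under hypotheses on the damaged zone, by passing to the limit in the nonlocal power balance. The energy flux is quadratic in the fields, so such a passage needs strong convergence.

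In this paper we show that, for bonds that are linearly elastic until they are damaged, strong convergence fails and so does the relation $G=G_c$. In section two we consider a straight crack with an arbitrary failure law and an arbitrary motion of bounded speed. We prove that the velocities cannot converge strongly, even away from the crack plane (Theorem \ref{main}). The limit therefore loses more energy than Griffith's balance allows. In section three we consider steady flat cracks, again with any failure law. They converge to the classical opening mode field, and
\[
G=W+E_{\rm rad},\qquad E_{\rm rad}>0,
\]
where $W$ is the work of separation and $E_{\rm rad}$ is carried away by waves of length comparable to $\e$ (Theorem \ref{balance}). In section four we construct steady cracks with $W=G_c$ at every positive speed below the Rayleigh speed, in a medium whose bonds across an interface fail irreversibly (Theorem \ref{exist}). These give an unconditional counterexample to $G=G_c$.

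Radiation from a crack tip is well known in lattices through the Wiener--Hopf solutions of Slepyan \cite{Sl}, see also \cite{MG}. There steady motion is assumed, and consistency with the breaking criterion must be checked afterwards and can fail \cite{MG,GM}. Kinetic relations for one-dimensional peridynamic defects are studied in \cite{DB,WA}. I know of no earlier proof of radiation for unsteady cracks, and of no earlier construction of a steadily running crack in a peridynamic continuum. The proofs adapt Holmgren's uniqueness argument \cite{Ho}, the far field estimate of Agmon and H\"ormander \cite{AH}, and Mourre's positive commutator method \cite{Mo}.

The scope is as follows. The crack geometry in sections two and three is a hypothesis, as it is in \cite{LJ1,LJ2}. It is verified here only for the solutions of section four. The smooth law of \cite{LJ1,JL} is nonlinear at all strains and is not covered.

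\subsection{Peridynamic Formulation with Breakable Bonds}

We use the three-dimensional linearized bond stretch model of \cite{SA,AL}, with unit density, in plane strain. Lengths and times are measured in units of the horizon. The displacement $U=(U_1,U_2,0)$ depends on $x=(z,y)$ and $t$. A bond is a pair $(x,\xi)$ with $\xi\in\R^3$, $|\xi|<1$. We put $e=\xi/|\xi|$ and $x+\xi=(z+\xi_1,y+\xi_2)$. The elongation of the bond is $SU(x,\xi)=e\cdot(U(x+\xi)-U(x))$, and the equation of motion is
\[
\partial_t^2U=\lambda\int_{|\xi|<1}g\,e\,\frac{d\xi}{|\xi|}+f,\qquad \lambda=\frac{30}{\pi}.
\]
Here $g(x,\xi,t)=g(x+\xi,-\xi,t)$ is the bond force. An intact bond has $g=SU$ and a broken bond has $g=0$. In terms of the inelastic elongation $p=SU-g$ the equation reads
\begin{equation}\label{eom}
\partial_t^2U+LU=F+f,\qquad \br{F,\Psi}=\frac\lambda2\iiint p\,S\Psi\,\frac{d\xi}{|\xi|}\,dx\,dt .
\end{equation}
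The elastic operator $L$ has the symbol
\[
\hat L(\eta)=\lambda\int_{S^2}e\otimes e\;\varphi_0(\eta\cdot e)\,de,\qquad
\varphi_0(\tau)=\int_0^1r(1-\cos r\tau)\,dr,\qquad \eta=(k,q).
\]
With $\rho=|\eta|$, its longitudinal and transverse eigenvalues are
\begin{equation}\label{disp}
\omega_p^2=20+120\Big(\frac{1+\cos\rho}{\rho^2}-\frac{2\sin\rho}{\rho^3}\Big),\qquad
\omega_s^2=20-120\,\frac{\rho-\sin\rho}{\rho^3}.
\end{equation}
They behave like $3\rho^2$ and $\rho^2$ near zero. Thus both Lam\'e constants equal one, the shear wave speed is one, and the Rayleigh speed is $c_R=(2-2/\sqrt3)^{1/2}$. The derivative of $\omega_s^2$ has the sign of $\rho-3\sin\rho/(2+\cos\rho)$, whose own derivative is $(1-\cos\rho)^2/(2+\cos\rho)^2$. Hence $\omega_s$ has an odd analytic inverse $\rho(\omega)$ on $|\omega|<\omega_0=\sqrt{20}$.

If $f=\e^{3/2}b(\e x,\e t)$, then
\begin{equation}\label{scale}
u^\e(x,t)=\sqrt\e\,U(x/\e,t/\e)
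\end{equation}
solves the equation with horizon $\e$, bond strength $\lambda\e^{-4}$ and body force $b$. This scaling preserves both the elastic moduli and $G_c$. Throughout, $\br{z}=(1+|z|^2)^{1/2}$ and $z_\pm=\max(\pm z,0)$.

\section{Emission of Short Waves by a Running Crack}

Let $\mathcal O=(-1,1)^2\times(0,T)$ and $b\in L^2(\mathcal O)$. Let $u^\e$ be bounded in $L^2(\mathcal O)$, and suppose that the fields $U=U_\e$ defined by \eqref{scale} solve \eqref{eom} at all points of $\mathcal O/\e$ whose bonds lie in that set. No constitutive law is imposed on $p$. We set
\[
\|p\|_1(z,t)=\iint|p|\,d\xi\,dy,\qquad d(z,t)=\frac\lambda4\iint(e_2^2-e_1^2)\,p\,d\xi\,dy .
\]
The quantity $d$ is the crack opening. It equals the normal jump when two separated half spaces are moved rigidly apart. We assume that there are a constant $C_0$ and a nondecreasing function $\varpi:[0,\infty)\to\R$ tending to $+\infty$, both independent of $\e$, with the following properties.
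\begin{enumerate}
\item[(A1)] There is a nondecreasing $C_0$-Lipschitz front $\ell_\e:[0,T/\e]\to(-1/\e,1/\e)$ with $\liminf\e(\ell_\e(T/\e)-\ell_\e(0))>0$. For $z>\ell_\e(0)$ we have $p=0$ unless $|y|\le C_0$ and $z\le\ell_\e(t)$.
\item[(A2)] For $\ell_\e(0)<z\le\ell_\e(t)$ we have $d(z,t)\ge\varpi(\ell_\e(t)-z)$.
\item[(A3)] At the same points $\|p\|_1\le C_0\min\{(1+\tau)^2,\;1+\tau+|d|\}$, where $\tau=t-T_\e(z)$ and $T_\e(z)$ is the first time at which $\ell_\e=z$.
\end{enumerate}
Thus a straight crack advances a macroscopic distance and opens at the scale of the horizon. It may stop and restart, and the damaged layer may be many horizons thick. The first bound in (A3) is what bounded accelerations give, as in the critical stretch model with bounded data. The second holds if the opening controls the other inelastic elongations, or if bond forces and relative velocities in the layer are bounded.

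\begin{theorem}\label{main}
Under (A1)--(A3), no subsequence of $\partial_tu^\e$ converges strongly in $L^2_{\rm loc}(\mathcal O\setminus\{y=0\})$.
\end{theorem}

To state the consequence for the energy, let $\Omega\supset(-1,1)^2$ be the body. Let $\mathcal P_\e(t)\ge0$ be the energy stored and dissipated in the bonds, and $\mathcal E_\e(t)$ the initial energy plus the work of the loads. Let $\mathcal P(t)$ be the elastic energy plus the Griffith surface energy of the limit $u$. The hypotheses below are the usual ingredients of the limiting energy inequality, compare \cite{L1,L2}.

\begin{coro}
Assume also that $\partial_tu^\e\rightharpoonup\partial_tu$ in $L^2(\Omega\times(0,T))$, that $\frac12\|\partial_tu^\e\|^2_{L^2(\Omega)}+\mathcal P_\e\le\mathcal E_\e$, that $\mathcal E_\e\to\mathcal E$ in $L^1(0,T)$, and that $\liminf\mathcal P_\e\ge\mathcal P$. Then Griffith's balance fails:
\[
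\int_0^T\Big(\mathcal E-\tfrac12\|\partial_tu\|^2_{L^2(\Omega)}-\mathcal P\Big)dt>0 .
\]
\end{coro}
\begin{proof}
Theorem \ref{main} gives $\liminf\|\partial_tu^\e\|>\|\partial_tu\|$ in $L^2(\Omega\times(0,T))$. Integrate in time and use Fatou's lemma.
\end{proof}

The theorem is proved by testing with shear waves. On $\Sigma=\R\times(-\omega_0,\omega_0)$ put $q^2=\rho(\omega)^2-k^2$. For $a\in C_c^\infty(\Sigma)$ define
\[
\Psi_a(z,y,t)=\iint a(k,\omega)\,e^{i(kz+\omega t)}\Big(\cos qy,\,-ik\,\frac{\sin qy}{q}\Big)dk\,d\omega .
\]
The vector in parentheses is analytic in $(k,\omega)\in\Sigma$. On the open set $\mathcal R=\{q^2>0\}$ the waves propagate away from the plane $y=0$, and $(\partial_t^2+L)\Psi_a=0$ for $a\in C_c^\infty(\mathcal R)$. The next proposition says that a source which emits no propagating shear waves cannot excite evanescent ones either.

\begin{propo}\label{holm}
Let $F$ be a tempered distribution, supported in a slab $|y|\le C$, that vanishes for $t<-C(1+|z|)$. If $\br{F,\Psi_a}=0$ for all $a\in C_c^\infty(\mathcal R)$, then $\br{F,\Psi_a}=0$ for all $a\in C_c^\infty(\Sigma)$.
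\end{propo}

We prove it after using it.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a subsequence converges strongly. We may assume that $\e\ell_\e(\cdot/\e)\to\ell$ uniformly. Fix $\ell(0)<a_1<a_2<\ell(T)$ and put $I_\e=(a_1/\e,a_2/\e)$. For small $\e$ the points $\e(z_0,T_\e(z_0))$, $z_0\in I_\e$, lie in a fixed compact subset of $(\ell(0),\ell(T))\times(0,T)$. Choose a cutoff supported in this rectangle and equal to one near that subset, and let $\zeta_1(z,t)$ be its value at $(\e z,\e t)$. Let $F^{z_0}_\e$ be the source \eqref{eom} generated by $\zeta_1p$, translated so that $(z_0,T_\e(z_0))$ becomes the origin.

\emph{Step 1.} We claim that
\begin{equation}\label{bessel}
\e\int_{I_\e}|\br{F_\e^{z_0},\Psi_a}|^2dz_0\to0\qquad\text{for every }a\in C_c^\infty(\mathcal R).
\end{equation}
Take $\|\beta\|_{L^2(I_\e)}=1$ and set $\Psi=\int\beta(z_0)\Psi_a(z-z_0,y,t-T_\e(z_0))\,dz_0$. Then $\Psi=\Psi_{a'}$ with $\supp a'\subset\supp a$. The Fourier transform of $|a|^2$ decays rapidly, so Schur's test gives $\|a'\|_2\le C$. Since $q$ and $\omega$ stay away from zero on $\supp a$, the fields $\partial_t^{-m}\Psi$, $m=0,1,2$, are bounded in $L^2(dz\,dt)$ uniformly in $y$.

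Let $\zeta_2(y)$ be a cutoff at scale $1/\e$, equal to one for $\e|y|\le\delta$ and to zero for $\e|y|\ge2\delta$. Integration by parts shows that $\Psi_a$ decays rapidly in the region $|(z,t)|\ge C|y|$. So for small fixed $\delta$, all terms in which a derivative or a difference falls on $\zeta_1$ are $O(\e^N)$ for every $N$. Testing \eqref{eom} with $\zeta_1\zeta_2\Psi$ gives
\[
\int\beta\,\br{F_\e^{z_0},\Psi_a}\,dz_0=-\br{\partial_tU,\zeta_1\Xi}-\br{f,\zeta_1\zeta_2\Psi}+O(\e^N),\qquad \Xi=[L,\zeta_2]\partial_t^{-1}\Psi .
\]
The field $\Xi$ is supported in $\delta/2\le\e|y|\le3\delta$, and $\|\Xi\|_2+\|\partial_t^{-1}\Xi\|_2\le C\e^{1/2}$. Write $\partial_tu^\e=(\partial_tu^\e-\phi)+\phi$ with $\phi$ smooth, and integrate by parts in time in the second piece. This gives
\[
|\br{\partial_tU,\zeta_1\Xi}|\le C\e^{-1/2}\big(\|\partial_tu^\e-\phi\|_{L^2(K)}+C_\phi\e\big),
\]
where $K$ is a compact subset of $\mathcal O\setminus\{y=0\}$. By strong convergence this term is $o(\e^{-1/2})$, uniformly in $\beta$. The term containing $f$ is treated in the same way by approximating $b$. Duality gives \eqref{bessel}.

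\emph{Step 2.} The function $T_\e$ is monotone with values in $[0,T/\e]$. By the weak type maximal inequality there is $C_1$ such that, for $z_0$ in at least half of $I_\e$,
\[
T_\e(z_0)-T_\e(z)\le C_1(z_0-z)\qquad\text{for all }\ell_\e(0)<z<z_0 .
\]
By \eqref{bessel} we can choose such points $z_0=z_\e$ so that $F_\e=F_\e^{z_\e}$ satisfies $\br{F_\e,\Psi_a}\to0$ for a countable dense set of $a\in C_c^\infty(\mathcal R)$.

Let $\tilde p,\tilde d$ be the translates of $\zeta_1p,\zeta_1d$. They are supported where $z\le C_0t_+$ and $t\ge-C_1z_-$, and there $\tau\le|t|+C_1|z|$. By (A3), $\|\tilde p\|_1\le C\br{(z,t)}^2$. Hence $F_\e$ is bounded in $\mathcal S'$, and every limit point satisfies the hypotheses of Proposition \ref{holm}. It follows that
\begin{equation}\label{silent}
\br{F_\e,\Psi_a}\to0\qquad\text{for every }a\in C_c^\infty(\Sigma).
\end{equation}

\emph{Step 3.} Choose $\varphi_1\in C_c^\infty(\R^2)$ with $\partial_z\varphi_1\ge0$ on $\{z\le C_0t_+\}$ and $\partial_z\varphi_1\ge1$ on $[-1,1]^2$. For $R\ge1$ let $\varphi=R\varphi_1(\cdot/R)$. Take $a=(2\pi)^{-2}\chi_0\hat\varphi$, where $\chi_0\in C_c^\infty(\Sigma)$ equals one near the origin. The difference $\Psi_a-(\varphi,-y\partial_z\varphi)$ is obtained from $\varphi$ by a multiplier that vanishes to second order at the origin, as does its $y$ derivative. Therefore, for bounded $y$,
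\begin{equation}\label{test}
|\xi|^{-1}S\Psi_a=(e_1^2-e_2^2)\,\partial_z\varphi+O\big(R^{-1}\br{(z,t)/R}^{-7}\big).
\end{equation}
The first term contributes $-2\iint\tilde d\,\partial_z\varphi$ to $\br{F_\e,\Psi_a}$. Put $\mathcal N(R)=\limsup_\e R^{-2}\iint_{[-R,R]^2}|\tilde d|$. Since $\tilde d$ is bounded below, \eqref{silent} and the second bound in (A3) give
\[
\mathcal N(R)\le C+\frac CR\sum_{i\ge0}2^{-5i}\big(2^iR+\mathcal N(2^iR)\big).
\]
We know that $\mathcal N(R)\le CR^2$. One application of this inequality gives $\mathcal N(R)\le CR$, and a second gives $\mathcal N(R)\le C$. But by (A2), for small $\e$ we have $\tilde d\ge\varpi(R/2)$ on $[-R,-R/2]\times[0,R]$. So $\mathcal N(R)\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{holm}]
We use two facts about the analytic wave front set $WF_A$. The boundary value of a holomorphic function of tempered growth, taken from an open convex cone of imaginary directions, has $WF_A$ in the dual cone \cite[Theorem 8.4.8]{Ho}. If a real analytic function $\Phi$ attains its maximum over $\supp\mathcal A$ at a point where $d\Phi\ne0$, then both $\pm d\Phi$ belong to $WF_A(\mathcal A)$ at that point \cite[Theorem 8.5.6]{Ho}.

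Define $\mathcal A\in\mathcal D'(\Sigma)$ by $\br{\mathcal A,a}=\br{F,\Psi_a}$. A conic partition of unity in $(z,t)$ splits $F$ into a compactly supported part, whose contribution is analytic, and finitely many parts $F_i$. Each $F_i$ is supported over a closed convex proper cone $K_i$ that misses $\{t<-2C|z|\}$. The function
\[
\br{F_i,\;e^{i(kz+\omega t)}(\cos qy,-ikq^{-1}\sin qy)}
\]
is holomorphic near $\Sigma$ when $\im(k,\omega)$ lies in the interior of the dual cone of $K_i$, with tempered growth in closed subcones. Its boundary value is the contribution of $F_i$ to $\mathcal A$. Hence $WF_A(\mathcal A)$ contains no covector $(\theta,-1)$ with $|\theta|<1/(2C)$.

By hypothesis $\supp\mathcal A\subset\{|\omega|\le\omega_s(|k|)\}$, which is closed in $\R^2$. If the support were not empty, $\Phi=\omega-\br{k}/(2C)$ would attain a maximum on it. Then $-d\Phi$ would be one of the excluded covectors. So $\mathcal A=0$.
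\end{proof}

\section{Steady Cracks and the Macroscopic Energy Balance}

Fix $0<v<1$ and $f=0$. We consider fields $U(z-vt,y)$ for which only the bonds crossing $y=0$ are inelastic. From now on $z$ is the moving coordinate and $U'=\partial_zU$. We take $U_1$ even and $U_2$ odd in $y$, and $Y$ is the subspace of $L^2(\R)^2$ with this symmetry.

\subsection{Long Waves and Short Waves}

A bond through $(z,0)$ joins $(z,0)-\theta\xi$ to $(z,0)+(1-\theta)\xi$, where $\xi_2>0$ and $0<\theta<1$. Let $BU(z)$ be its elongation as a function of $(\xi,\theta)$. This lies in the space $\cH$ of functions in $L^2(\lambda e_2\,d\xi\,d\theta)$ that are even in $\xi_3$ and invariant under $(\xi_1,\theta)\mapsto(-\xi_1,1-\theta)$. Then $\frac12\|BU(z)\|^2$ is the elastic energy of these bonds per unit area, $L-B^*B\ge0$ describes two separated half spaces, and $F=B^*p$. Using the height of an end point in place of $\theta$ shows that
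\[
\|BU(z)\|\le C\|U\|_{H^1((z-1,z+1);L^2(-1,1))}.
\]
We write $\br{\cdot,\cdot}$ for the inner product of $\cH$ or $Y$, and $(\cdot,\cdot)$ for its integral over $z$. A unit rigid opening has elongation $n=e_2$. We decompose $p=jn+p^\perp$ with $p^\perp\perp n$, and call $j$ the opening and $\sigma=\br{g,n}$ the traction.

A damping parameter $\nu\ge0$ is needed in section four. For constant $\mu\in[0,1]$ put
\[
M_\nu=(\nu-v\partial_z)^2+L,\qquad T_{\mu,\nu}=M_\nu-(1-\mu)B^*B,\qquad\Lambda_\nu=I-BM_\nu^{-1}B^* .
\]
The index $\nu$ is dropped when it is zero. These are operator valued Fourier multipliers in $z$, with frequency $k$. Since $v<1$, for small $k_0$ we have $\re\hat M_\nu(\eta)\ge(\min(\rho^2,1)+\nu^2)/C$ when $|k|\le4k_0$. The operator $\Lambda_\nu(k)$ is used only in this range. Let
\[
c_v=\frac{4\alpha_1\alpha_2-(2-v^2)^2}{2v^2\alpha_1},\qquad\alpha_1=\sqrt{1-v^2/3},\quad\alpha_2=\sqrt{1-v^2}.
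\]
The numerator is Rayleigh's function, so $c_v$ has the sign of $c_R-v$.

\begin{lemma}\label{long}
If $k_0$ is small, the following hold for $0<|k|\le4k_0$ and $0\le\nu\le k_0$. Each $O$ term keeps its bound under repeated application of $k\partial_k$.
\begin{enumerate}
\item[(a)] $\Lambda_\nu(k)=\Lambda_*+O(|k|\log(1/|k|)+\nu)$, where $\Lambda_*$ is self-adjoint, $\Lambda_*n=0$, and $\Lambda_*\ge1/C$ on $n^\perp$.
\item[(b)] $\br{\Lambda_\nu(k)n,n}=c_v|k|+O(k^2+\nu)$.
\item[(c)] If $v<c_R$, then $\re\Lambda_\nu(k)\ge|k|/C$.
\item[(d)] $M_\nu(k)^{-1}B(k)^*=O(|k|^{-1/2})$ as an operator from $\cH$ to $Y$.
\end{enumerate}
\end{lemma}

Choose smooth even symbols $P,Q\ge0$ with $P^2+Q^2=1$, $Q=1$ for $|k|\le k_0$ and $Q=0$ for $|k|\ge2k_0$. Put $\chi=Q^2$ and $\phi(k)=\chi(k)-\chi(2k)$. For $r=1,2,4,\dots$ write $h_r=\phi(rD)h$, where $D=-i\partial_z$.

Suppose that $M_\nu U=B^*p$, where the local $L^2$ norms of $U$ and $p$ grow at most like a power $\alpha<1$. Split $\chi(k)$ into the pieces $\phi(r\rho)$, $r\ge2$, and a remainder vanishing near $\eta=0$. Inverting $\hat M_\nu$ on each piece gives
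\begin{equation}\label{rep}
\chi U=U^1+\sum_{r\ge2}\big(U^r-U^r(0)\big)+{\rm const},\qquad U^r(x)=\int K_r(x-(z',0))\,p(z')\,dz' .
\end{equation}
Here $U^1$ is the convolution of $p$ with a Schwartz kernel with values in $\mathcal L(\cH,Y)$. The symbol of $B$ is $O(\rho)$, so
\[
|\nabla^mK_r(x)|\le C_{m,N}\,r^{-1-m}\br{\nu r}^{-2}\br{x/r}^{-N}.
\]
To justify \eqref{rep}, note that the difference of its two sides has spectrum at the origin and grows sublinearly, so it is constant. Applying $B$ we find
\begin{equation}\label{ker}
\chi(BU-p)=-\chi\Lambda_\nu p .
\end{equation}
The kernel of $\chi\Lambda_\nu$ is $O(\br z^{-2})$ and its derivative is $O(\br z^{-3})$. The same statements hold with $\chi(k/2)$ in place of $\chi$.

Now suppose that $\chi(g+\Lambda_\nu p)=s_0$, where $\chi g$ and $s_0=\chi s_0$ are bounded, and that $\|p_r\|_\infty\le Cr^\alpha$. Applying Lemma \ref{long}(a) to each dyadic piece, and then (a) and (b) to its component along $n$, gives
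\begin{equation}\label{dyadic}
\|p_r^\perp\|_\infty\le C(1+\nu r^\alpha),\qquad
\big\|(\sigma+c_v|D|j-\br{s_0,n})_r\big\|_\infty\le C\Big(\frac{\log2r}{r}+\nu r^\alpha\Big).
\end{equation}

Next we turn to high frequencies. Put $|V|_a=\|V\|_{H^2((a,a+1);Y)}$. We call $V$ a \emph{short wave} if its spectrum lies in $|k|\ge k_1$ for some $k_1>0$, and $|V|_a$ is bounded and tends to zero as $a\to+\infty$.

Let $\psi_1$ be the convolution of $\br z^{-4}$ with an even nonnegative Schwartz function with spectrum in $[-1,1]$, normalized by $\int\psi_1^2=1$. Then $\psi_1\asymp\br z^{-4}$ and $|\psi_1'|+|\psi_1''|\le C\psi_1$. Set
\[
\psi(z)=\sqrt\gamma\,\psi_1(\gamma(z-a)),\qquad w(z)=\int_{-\infty}^z\psi^2,\qquad\|V\|_\psi=\|\psi V\|_2+\|\psi V'\|_2+\|\psi V''\|_2 .
\]
The next lemma expresses that all short waves excited by the crack, including those guided by its faces, fall behind it.

\begin{lemma}\label{flux}
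Given $\mu\in[0,1]$ and $k_1>0$, there are $C$ and $\gamma_0>0$ such that the following holds for $0<\gamma\le\gamma_0$, $0\le\nu\le\gamma_0$ and $a\in\R$. Let $V$ be a real short wave, with $V\in H^2(\R;Y)$ if $\nu>0$. Let $F=T_{\mu,\nu}V$ and assume that $\br{F,V'}$ is integrable at $+\infty$. Then
\[
C^{-1}\|V\|_\psi^2\le-(F,wV')+C\|\psi F\|_2^2 .
\]
\end{lemma}

Both lemmas are proved in section \ref{proofs}. We record one consequence. Call $\Pi$ a \emph{filter} if it is a smooth even real symbol, zero near $k=0$ and constant near infinity. Suppose that the short wave $V$ solves $M_\nu V=B^*\Pi p$, where $p$ vanishes for $z>0$ and grows at most linearly. With $\mu=1$ the right side in Lemma \ref{flux} is $O(a^{-5})$, so
\begin{equation}\label{ahead}
|V|_a\le Ca^{-2}\qquad\text{for }a\ge1 .
\end{equation}

\subsection{The Limit Field and Its Energy Release Rate}

\begin{defn}
A steady flat crack of speed $v$ is a pair $U\in L^2_{\rm loc}$, $g\in L^2_{\rm loc}(\R;\cH)$ that solves $MU=B^*p$, with $s=BU$ and $p=s-g$, and has the following properties.
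\begin{enumerate}
\item[(S1)] $p=0$ for $z>0$, and $g=0$ for $z<-\ell$, with $\ell<\infty$.
\item[(S2)] $\|U''\|_{L^2((a,a+1)\times\R)}$ is bounded and tends to zero as $a\to+\infty$.
\item[(S3)] For some $\alpha\in(0,1)$, $\|U\|_{L^2(B_1(x))}\le C\br x^\alpha$ and $\|s(z)-s(z')\|\le C\br{z-z'}^\alpha$.
\end{enumerate}
Its work of separation per unit area is $W=-(g,s')$.
\end{defn}

Condition (S2) says that the medium far ahead is not vibrating, and (S3) excludes a uniform stress at infinity.

Let $u_\kappa$ be the classical opening mode field of a traction-free crack running at speed $v$ with opening $j_0=\kappa\sqrt{z_-}$. It is the solution, homogeneous of degree $1/2$, of
\begin{equation}\label{navier}
v^2u''-\Delta u-2\nabla{\rm div}\,u=-{\rm div}\big(j_0(z)\delta(y)\,{\rm diag}(1,3)\big).
\end{equation}
Its traction on $y=0$ is $\frac12c_v\kappa z_+^{-1/2}$, so its stress intensity factor is $K_I=c_v\kappa\sqrt{\pi/2}$. Its dynamic energy release rate is $G=K_I^2/(4c_v)=\pi c_v\kappa^2/8$, see \cite[Chapters 4 and 5]{Fr}.

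\begin{theorem}\label{balance}
Let $(U,g)$ be a steady flat crack with $W>0$. Then $v<c_R$, and $\sqrt\e\,U(\cdot/\e)\to u_\kappa$ in $L^2_{\rm loc}(\R^2)$ for some $\kappa\ne0$. Moreover $G=W+E_{\rm rad}$ with $E_{\rm rad}>0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the radiated energy.} For any filter $\Pi$, (S2) shows that $V=\Pi U$ is a short wave, and it satisfies \eqref{ahead}. Together with \eqref{ker} this gives $s=O(z^{\alpha-1})$ and $s'=O(z^{\alpha-2})$ as $z\to+\infty$. In particular $W$ is well defined. We have $T_0V=-B^*\Pi g$, and $\Pi g=BV-\Pi p$ lies in $L^1\cap L^2$. Lemma \ref{flux} with $\mu=0$ and $a\to-\infty$ gives
\begin{equation}\label{rad}
\Rad(\Pi):=(g,\Pi^2s')=(\Pi g,BV')\ge C_\Pi^{-1}\limsup_{a\to-\infty}|V|_a^2 .
\end{equation}
Let $P^r=P(r\,\cdot)$. Since $(P^{2r})^2-(P^r)^2=(Q(r\,\cdot)P^{2r})^2$, the numbers $\Rad(P^r)$ are nondecreasing in $r$. Let $E_{\rm rad}\in[0,\infty]$ be their limit. The operator $\chi(rD)\partial_z$ is skew and $g$ tends to zero at both ends, so $(g,\chi(rD)g')=0$. Hence
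\begin{equation}\label{J}
J_r:=-(g,\chi(rD)p')=W+\Rad(P^r).
\end{equation}

\emph{Step 2: the far field.} By (S3), $\|p_r\|_\infty\le Cr^\alpha$. The local $L^2$ norms of $g$ and $(1-\chi)p$ are bounded. So are those of $p^\perp$, because $\Lambda_*\chi p=-\chi g-\sum_r(\Lambda-\Lambda_*)p_r$ is bounded by Lemma \ref{long}(a).

Let $H$ be holomorphic in the upper half plane with $\re H=\chi j$ on $\R$, obtained by summing dyadic pieces. It is Lipschitz and $\alpha$-H\"older continuous, and $\partial_z\im H=|D|\chi j$. Put $\Upsilon(z)=\int_{-\infty}^z\sigma$. Integrating \eqref{dyadic} and summing over $r$ gives
\[
\Upsilon+c_v\im H=O(\log^2(2+|z|)).
\]
Suppose that $c_v\ne0$. Then $\im H=O(\log^2(2+|z|))$ for $z<0$, while $\re H$ is bounded for $z>0$. So $Z(\zeta)=(H(\zeta)-H(0))/\sqrt{-\zeta}$ is continuous, grows sublinearly, and has $\im Z\in L^4(\R)$. By the theorem of M.~Riesz, $Z$ is a real constant $\kappa$ plus a function in the Hardy space $H^4$. Consequently $\int_{-R}^R\|p\|^2\le CR^2$ for $R\ge1$, and
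\begin{equation}\label{far}
\sqrt\e\,p(z/\e)\to\kappa\sqrt{z_-}\,n,\qquad\sqrt\e\,\Upsilon(z/\e)\to c_v\kappa\sqrt{z_+}\qquad\text{in }L^2(\br z^{-3}dz).
\end{equation}

\emph{Step 3: the balance.} Let $\check\chi$ be the kernel of $\chi$. The supports of $g$ and $p$ are opposite half lines. Since $g\to0$ at $+\infty$, the contribution of $p^\perp$ to $J_r$ tends to zero. Thus
\[
J_r=\iint r^{-3}\check\chi''\Big(\frac{z-z'}r\Big)\Upsilon(z)\,j(z')\,dz\,dz'+o(1).
\]
If $c_v=0$, the integral is $O(r^{\alpha-1}\log^2r)$, which contradicts $J_r\ge W>0$. So $c_v\ne0$, and \eqref{far} gives
\[
J_r\to c_v\kappa^2\int_0^\infty\!\!\int_0^\infty\sqrt{zz'}\,\check\chi''(z+z')\,dz\,dz'
=\frac{\pi c_v\kappa^2}8\int_0^\infty z^2\check\chi''(z)\,dz=\frac{\pi c_v\kappa^2}8 .
\]
By \eqref{J}, $G=W+E_{\rm rad}\ge W>0$. Hence $\kappa\ne0$ and $v<c_R$.

\emph{Step 4: convergence.} Write $U=P^2U+\chi U$ and use \eqref{rep}. In $L^2(B_R)$, $R\ge1$, the terms $P^2U$, $U^1$ and the constant are $O(R)$. The bounds on $K_r$ and $p$ give
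\[
\|U^r-U^r(0)\|_{L^2(B_R)}\le CR^{3/2}\min(r/R,R/r)^{1/2}.
\]
After rescaling, the terms with $r$ comparable to $1/\e$ are bounded in $C^1_{\rm loc}$. Hence $\sqrt\e\,U(\cdot/\e)$ is precompact in $L^2_{\rm loc}$, and every limit $u$ satisfies $\|u\|_{L^2(B_R)}\le CR^{3/2}$ for all $R>0$. Testing $MU=B^*p$ with $\sqrt\e\,\varphi(\e x)$ and using \eqref{far} shows that $u$ solves \eqref{navier}. That system is elliptic, so $u-u_\kappa$ is a polynomial. The growth bound forces it to vanish.

\emph{Step 5: strict inequality.} Suppose that $E_{\rm rad}=0$. By \eqref{rad}, $|P^rU|_a\to0$ as $|a|\to\infty$ for every $r$. Pairing the source $(B^*p)(z-vt,y)$ with $\Psi_a$ gives $(B^*p,\Psi)$, where $\Psi=\int\Psi_a(z+vt,y,t)\,dt$. If $a\in C_c^\infty(\mathcal R)$, then $M\Psi=0$ and the spectrum of $\Psi$ in $z$ avoids zero. For large $r$ and a cutoff $\zeta$ we get
\[
(B^*p,\Psi)=\big(P^rU,[L,\zeta(y/R)]\Psi\big).
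\]
The last factor has $L^2$ norm $O(R^{-1/2})$ and decays rapidly for $|z|\ge CR$. Letting $R\to\infty$ gives $(B^*p,\Psi)=0$.

By Proposition \ref{holm} the same holds for all $a\in C_c^\infty(\Sigma)$. Given $\varphi$ with $\hat\varphi\in C_c^\infty(\R)$, and small $\e$, choose $a$ so that $\Psi(z,0)=(\sqrt\e\,\varphi(\e z),0)$. Expanding as in \eqref{test} and using \eqref{far}, we obtain $-2\kappa\int\sqrt{z_-}\,\varphi'=0$ in the limit. Thus $\kappa=0$, a contradiction.
\end{proof}

\subsection{Proofs of the Two Lemmas}\label{proofs}

\begin{proof}[Proof of Lemma \ref{long}]
Let $\hat B(\eta)$ be the symbol of $B$. It is entire and $O(\rho)$, and
\[
\Lambda_\nu(k)=I-\frac1{2\pi}\int\hat B\hat M_\nu^{-1}\hat B^*\,dq .
\]
The part $|q|>1$ of the integral is $B(k)1_{|q|>1}M_\nu(k)^{-1}B(k)^*$, which is smooth in $(k,\nu)$. For $|q|\le1$ and $\nu=0$, the derivatives of order $m$ of the integrand are $O(\rho^{-m})$. By the resolvent identity, damping changes the integrand by $O(\nu(\nu+|k|)/(\rho^2+\nu^2))$. Integration in $q$ gives the expansion in (a), with $\Lambda_*$ the value at $k=\nu=0$. Likewise $\hat M_\nu^{-1}\hat B^*=O(1/\rho)$ gives (d).

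Completing the square shows that
\[
\br{\Lambda_*p,p}=\inf_{f\in Y}\Big\{\|B(0)f-p\|^2+\br{(L-B^*B)(0)f,f}\Big\}.
\]
The choice $f=(0,\frac12\,{\rm sgn}(y)\zeta(y/R))$ with $R\to\infty$ gives $\Lambda_*n=0$. The second term controls the integral of $|f(y)-f(y')|^2$ over $0<y,y'<1$, $|y-y'|<1/2$. It therefore controls the variance of $f$ on $(0,1)$, and by symmetry the squared distance from $B(0)f$ to the span of $n$. This proves (a).

Direct integration gives $\hat B^*n=-i((k,3q)+O(\rho^3))$. The function $h=\br{\hat M^{-1}\hat B^*n,\hat B^*n}$ is even in $k$, and its homogeneous leading part is
\[
h_0=3+\frac{k^2}{v^2}\Big(\frac{(2-v^2)^2}{q^2+\alpha_1^2k^2}-\frac{4\alpha_2^2}{q^2+\alpha_2^2k^2}\Big).
\]
Near the origin the derivatives of order $m$ of $h-h_0$ are $O(\rho^{2-m})$. Since $\Lambda_*n=0$,
\[
\br{\Lambda(k)n,n}=\frac1{2\pi}\int\big(h(0,q)-h(k,q)\big)dq=\frac1{2\pi}\int(3-h_0)\,dq+O(k^2)=c_v|k|+O(k^2).
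\]
This proves (b). For $\nu=0$, (c) follows from (a) and (b), because the terms coupling $n$ to $n^\perp$ are $o(|k|^{1/2})$. For $\nu>0$ use $\re\hat M_\nu^{-1}\le\hat M^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flux}]
Write $L_\mu=L-(1-\mu)B^*B$, $T(k)=L_\mu(k)-v^2k^2$ and $\dot T=\partial_kT$.

\emph{Step 1: the elastic energy decreases as the horizon grows.} Let $I=\R$ or $(0,\infty)$. For $h\in L^2(I)$ put $D_h(r)=\int_I|h(t+r)-h(t)|^2dt$. We claim that
\begin{equation}\label{trap}
4\int_0^1rD_h(r)\,dr-D_h(1)=\int_I\Big|h(t)+h(t+1)-2\int_t^{t+1}h\Big|^2dt+X,
\end{equation}
where $X=0$ on the line and $X=2\iint_{0<a<b<1}(2b-1)|h(b)-h(a)|^2$ on the half line. Let $m=\int_t^{t+1}h$. The integrand on the right is $2|h(t)-m|^2+2|h(t+1)-m|^2-|h(t+1)-h(t)|^2$. For any number $c$,
\[
|c-m|^2=\int_t^{t+1}|c-h|^2-\iint_{t<a<b<t+1}|h(b)-h(a)|^2 .
\]
After integration in $t$, a pair $a<b<a+1$ receives the weight $4(b-a)$. The only exception is a pair with $b<1$ on the half line, which receives $2-4a$. This proves \eqref{trap}.

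On the half line put $\tilde h=h-\int_0^1h$. An integration by parts gives $X=2\int_0^1b^2|\tilde h|^2db+4\int_0^1|\int_0^b\tilde h|^2db$. If \eqref{trap} vanishes, then $h$ is constant on $(0,1)$ and solves the Volterra equation $h(t+1)=2\int_t^{t+1}h-h(t)$. So $h$ is constant, and hence zero. On the line the same conclusion follows by Fourier transformation. Thus \eqref{trap} is positive unless $h=0$.

Let $L_\mu^\delta$ be the operator with horizon $\delta$ and bond strength $\lambda\delta^{-4}$. With $h_e(t)=\exp(ikte_1)\,e\cdot f(te_2)$,
\[
\br{L_1^\delta(k)f,f}=\frac\lambda{2\delta^4}\int_{S^2}|e_2|\int_0^\delta rD_{h_e}(r)\,dr\,de .
\]
For $\mu=0$ the line is replaced by its two halves, and $L_\mu^\delta$ is affine in $\mu$. Hence $\partial_\delta\br{L_\mu^\delta(k)f,f}<0$ at $\delta=1$ for every $f\ne0$.

Suppose now that $T(k)f=0$ and $f\ne0$. By scaling, $f_\delta=f(\cdot/\delta)$ satisfies $T^\delta(k/\delta)f_\delta=0$, where $T^\delta(k)=L_\mu^\delta(k)-v^2k^2$. Therefore $\br{(T^\delta(k/\delta)-T(k))f_\delta,f}=0$. Divide by $\delta-1$ and let $\delta\to1$. The difference quotients are bounded and converge weakly, while $f_\delta\to f$ strongly. We obtain
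\begin{equation}\label{virial}
-k\br{\dot Tf,f}=-\partial_\delta\br{L_\mu^\delta(k)f,f}\big|_{\delta=1}>0 .
\end{equation}

\emph{Step 2: a positive commutator.} We claim that
\begin{equation}\label{mourre}
T-k\dot T+CT^2\ge k^2/C\qquad\text{for }|k|\ge k_1/2 .
\end{equation}
For large $|k|$ this is clear, since $L_\mu$ and $\dot L_\mu$ are bounded. By norm continuity it remains to treat each fixed $k\ne0$. If the claim fails there, we have unit vectors $f_i\rightharpoonup f$ with $Tf_i\to0$ and $\limsup\br{-k\dot Tf_i,f_i}\le0$. Then $Tf=0$. Split $h_i=f_i-f$ into its parts $h_i^{\rm in}$ on $|y|<1$ and $h_i^{\rm out}$ on $|y|>1$.

The operator $L_\mu(k)$ is a multiplication operator, independent of $k$ and equal to $20$ for $|y|>1$, minus an integral operator with bounded kernel of finite range. The integral part and its $k$ derivative are compact on bounded intervals. Hence $M(k)h_i^{\rm out}\to0$ and
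\[
\br{-k\dot Th_i,h_i}=2v^2k^2\|h_i^{\rm in}\|^2+\br{-k\dot Mh_i^{\rm out},h_i^{\rm out}}+o(1).
\]
Take the Fourier transform in $y$ and write $\hat M=\sum m_l\pi_l$, with $m_l=\omega_l^2-v^2k^2$, $l=p,s$, and eigenprojections $\pi_l$. The terms $m_l\dot\pi_l=m_l(\dot\pi_l\pi_l+\pi_l\dot\pi_l)$ contribute $o(1)$. The identity
\[
2\varphi_0(\tau)-\tau\varphi_0'(\tau)=2\Big(\cos\frac\tau2-\frac2\tau\sin\frac\tau2\Big)^2
\]
gives $\rho\,\partial_\rho\omega_l^2<2\omega_l^2$. So $-k\dot m_l=2v^2k^2-k^2\rho^{-1}\partial_\rho\omega_l^2$ is positive where $m_l=0$. By \eqref{disp} it tends to $2v^2k^2$ as $|q|\to\infty$. Thus $-k\dot m_l\ge1/C-C|m_l|$, and
\[
0\ge\br{-k\dot Tf,f}+C^{-1}\limsup\|h_i\|^2 .
\]
By \eqref{virial}, $f=0$ and $h_i\to0$. This contradiction proves \eqref{mourre}.

\emph{Step 3: the weighted estimate.} Integration by parts gives
\[
-2(TV,wV')=v^2\|\psi V'\|_2^2+(\psi^2L_\mu V,V)+([w,L_\mu]V',V).
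\]
To justify it, use the weight $w-w(\cdot-R)$ and let $R\to\infty$. The operator $L_\mu$ is an integrable superposition of translations by $|h|\le1$ with coefficients in $\mathcal L(Y)$, and
\[
w(z+h)-w(z)=(h+O(\gamma))\,\psi(z)\psi(z+h).
\]
So the right side is $((T-k\dot T)\psi V,\psi V)+O(\gamma)\|V\|_\psi^2$. The damping terms have a favorable sign:
\[
-(F,wV')=-(TV,wV')+2\nu v\,(wV',V')+\tfrac12\nu^2\|\psi V\|_2^2 .
\]
Also $\|T\psi V\|_2\le\|\psi F\|_2+C(\gamma+\nu)\|V\|_\psi$. The spectrum of $\psi V$ lies in $|k|\ge k_1/2$, so \eqref{mourre} controls its $H^1$ norm. The equation then controls $\psi V''$. The errors are absorbed when $\gamma_0$ is small.
\end{proof}

\section{Steady Debonding of a Peridynamic Interface}

As in \cite{AL}, we now give the bonds across an interface their own constitutive law. The two half spaces are elastic. The bonds through $(z,0)$ have a common integrity $\mu(z,t)\in[0,1]$, which decreases irreversibly when their elastic energy reaches $G_c$:
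\begin{equation}\label{law}
g=\mu s,\qquad\partial_t\mu\le0,\qquad\tfrac12\|s\|^2\le G_c\text{ where }\mu>0,\qquad\tfrac12\|s\|^2=G_c\text{ on }\supp\partial_t\mu .
\end{equation}
This is the peridynamic form of the rate independent adhesion law, see \cite{Fre}. It makes no reference to a tip or a speed. It is invariant under \eqref{scale}, and complete debonding costs exactly $G_c$ per unit area. For a steady solution $\mu$ is a nondecreasing function of the moving coordinate.

\begin{theorem}\label{exist}
Let $G_c>0$ and $0<v<1$. A steady flat crack of speed $v$ obeying \eqref{law} exists if and only if $v<c_R$. For each such crack the fields $u^\e=\sqrt\e\,U((z-vt)/\e,y/\e)$ are exact solutions with horizon $\e$, toughness $G_c$, no damping and no body force. They converge in $L^2_{\rm loc}$ to a classical running crack whose energy release rate satisfies $G>G_c$.
\end{theorem}

The law \eqref{law} gives $W=\frac12\int\|s\|^2d\mu=G_c$. In view of Theorem \ref{balance}, only existence for $v<c_R$ remains to be shown. We obtain the crack as a limit of damped cracks driven by a weak, slowly varying load.

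Fix a real function $\vartheta$ with $\hat\vartheta\in C_c^\infty(\R\setminus\{0\})$ and $\int_{-\infty}^0\vartheta|z|^{-1/2}dz\ne0$. It exists because $1_{z<0}|z|^{-1/2}$ is not a polynomial. Let $\delta$ be a small power of two, $\nu=\delta^2$, $\Gamma>0$, and $s_0=\Gamma\delta^{1/4}\vartheta(\delta z)n$. For a nondecreasing $\mu:\R\to[0,1]$ that vanishes on $z<0$, consider the linear problem
\begin{equation}\label{damped}
M_\nu U=B^*p,\qquad s=BU+s_0,\qquad p=(1-\mu)s,\qquad g=\mu s .
\end{equation}
Pairing $\mathcal T U=M_\nu U-B^*(1-\mu)BU$ with $(\nu-v\partial_z)U$ gives
\[
\nu\|(\nu-v\partial_z)U\|_2^2+\nu\,\big((L-B^*(1-\mu)B)U,U\big)+\frac v2\int\|BU\|^2d\mu .
\]
All three terms are nonnegative, so $\|U\|_2\le\nu^{-2}\|\mathcal TU\|_2$. By the method of continuity, starting from $\mu\equiv1$, \eqref{damped} has a unique solution $U\in H^2(\R;Y)$. It depends continuously on $\mu$ under almost everywhere convergence. With $V=PU$ we have
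\[
T_{0,\nu}V=-B^*Pg,\qquad\chi(g+\Lambda_\nu p)=s_0 .
\]
Put $A=\max_{z\ge0}\|s(z)\|$ and $N=\sup_rr^{-3/4}\|p_r\|_\infty$.

\begin{lemma}\label{apriori}
For small $\delta$ we have $\Gamma+N+\sup_a|V|_a+\|s'\|_\infty\le CA$, with $C$ independent of $\delta$, $\Gamma$ and $\mu$.
\end{lemma}

Its proof closes the section.

\begin{proof}[Proof of Theorem \ref{exist}]
\emph{Step 1: a fixed point.} Take $\Gamma=1$. To a probability measure $m$ on $[0,\infty]$ associate $\mu(z)=m([0,z])$ and the solution of \eqref{damped}, with $s(\infty)=0$. Let $\Phi(m)$ be the set of probability measures carried by $\{z\ge0:\|s(z)\|=A\}$. This set of points is bounded, because $A>0$. The map $\Phi$ has nonempty convex values and a closed graph in the weak topology. By the Kakutani--Fan--Glicksberg theorem \cite{Gl} there is $m\in\Phi(m)$.

By homogeneity it suffices to treat $G_c=1/2$, and we rescale $\Gamma$ so that $A=1$. Translate so that the convex hull of $\supp m$ is $[-\ell_\delta,0]$. Then
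\begin{equation}\label{adm}
\mu=0\text{ on }z<-\ell_\delta,\quad\mu=1\text{ on }z>0,\quad\|s\|\le1\text{ on }z\ge-\ell_\delta,\quad\|s\|=1\text{ on }\{0\}\cup\supp d\mu .
\end{equation}

\emph{Step 2: removal of the damping and the load.} By Lemma \ref{apriori}, $s_0\to0$ uniformly and $\|s(z)-s(z')\|\le C|z-z'|^{3/4}$. By \eqref{ahead}, $|V|_a\le C\br{a_+}^{-2}$. Lemma \ref{long}(d) and the support of $p$ give $\|(U'')_r(z)\|_Y\le Cr^{-3/4}\br{z_+/r}^{-1}$. Hence (S2) holds uniformly in $\delta$.

The constant in \eqref{rep} is $\sum U^r(0)=O(\nu^{-3/4})$. We subtract it from $U$, which changes the equation by $o(1)$. Then \eqref{rep} gives $\|U\|_{L^2(B_1(x))}\le C\br x^{3/4}\log(2+|x|)$. Along a subsequence $U_\delta\rightharpoonup U$ locally, $\mu_\delta\to\mu$ almost everywhere, and $\ell_\delta\to\ell\in[0,\infty]$. The limit solves $MU=B^*(1-\mu)BU$ and satisfies (S2) and (S3).

To pass to the limit in \eqref{adm} we need strong convergence. The integral part of the peridynamic operator is locally compact, so $X=U_\delta-U$ satisfies
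\[
v^2X''+a_\delta(z,y)X\to0\quad\text{in }L^2_{\rm loc},
\]
where the matrices $a_\delta$ are bounded and equal $20I$ for $z>1$. Consequently
\[
\limsup_{\delta\to0}\int_b^{b+1}\!\!\int_{-1}^1\big(v^2|X'|^2+20|X|^2\big)dy\,dz
\]
does not depend on $b\ge1$. In that region $X=-v^2X''/20+o(1)$, so by the uniform form of (S2) this number tends to zero as $b\to\infty$. It is therefore zero. Gronwall's inequality now gives $X\to0$ in $H^1_{\rm loc}(\R;L^2(-1,1))$. Thus $s_\delta\to s$ locally uniformly, and \eqref{adm} holds in the limit.

\emph{Step 3: the process zone is bounded.} It remains to exclude $\ell=\infty$. In that case $s$ and $p$ are bounded, and $s=O(1/z)$ at $+\infty$ by \eqref{ker} and \eqref{ahead}. Let $\bar\mu=\mu(-\infty)$. If $\bar\mu=1$, then $p=0$, and Lemma \ref{flux} and \eqref{ker} give $s=0$. This contradicts $\|s(0)\|=1$, so $\bar\mu<1$.

The function $h=(\mu-\bar\mu)s$ tends to zero at both ends, and
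\[
T_{\bar\mu}U=-B^*h,\qquad(1-\bar\mu)s=p+h,\qquad\chi h=-\Theta p,\quad\text{where }\Theta=\chi\,(\bar\mu+(1-\bar\mu)\Lambda).
\]
Take the weight $w$ with $a=0$ and let $\gamma\to0$. Then $w\to1/2$ pointwise and $\int\psi^2\|h\|\to0$. So the commutator of $w$ with a Schwartz convolution contributes $o(1)$ when it is paired with $h$ and a bounded function. First,
\begin{equation}\label{neg}
(wh,s')=-\frac12\int\|s\|^2\,d\big(w(\mu-\bar\mu)\big)\to-\frac{1-\bar\mu}4<0 .
\end{equation}
Second, Lemma \ref{flux} for $\bar\mu$ gives $(wh,P^2s')=(Ph,B(wV'))+o(1)\ge o(1)$. Third, $(wh,\chi h')=o(1)$ by skew symmetry, and so
\[
(1-\bar\mu)(wh,\chi s')=(w\,\partial_z\Theta p,p)+o(1).
\]
The kernel $K$ of $\partial_z\Theta$ is $O(\br z^{-3})$ and satisfies $K(-z)=-K(z)^*$. By dominated convergence the last pairing equals
\[
\frac12\iint(w(z)-w(z'))\br{K(z-z')p(z'),p(z)}\,dz\,dz'=\frac12\big(\psi^2\,(zK)*p,\,p\big)+o(1).
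\]
The symbol of $zK$ is $-\Theta-k\partial_k\Theta$, and $\Theta p=-\chi h$ tends to zero at both ends. By Lemma \ref{long}(a) the dyadic pieces of $k\partial_k\Theta$ have kernels with summable $L^1$ norms. By Lemma \ref{long}(c), $\bar\mu+(1-\bar\mu)\Lambda$ is invertible on the support of each piece. So each piece applied to $p$ is a Schwartz convolution of $h$. Hence $(zK)*p$ tends to zero at both ends, and $(wh,\chi s')\to0$. Since $P^2+\chi=1$, this contradicts \eqref{neg}. Thus $\ell<\infty$ and (S1) holds.
\end{proof}

Replacing $U$ by $-U$ if necessary, we have $\kappa>0$. Step 2 of the proof of Theorem \ref{balance} and the Lipschitz bound on $s$ then give $j\sim\kappa\sqrt{|z|}$ as $z\to-\infty$, $d=j+O(1)$ and $\|p\|_1\le C(1+|j|)$. So these cracks also satisfy (A1)--(A3), with front $vt+1$ and $vT<1$.

\begin{proof}[Proof of Lemma \ref{apriori}]
\emph{Step 1: short waves.} Put $A_1=A+\|s'\|_\infty$. Since $s=\chi p+\chi g+PBV$ and $\|g\|\le A$, we have $A_1\le C(A+N+\sup|V|_a)$. Split $s=s^++s^-$ with a smooth cutoff, so that $s^+=0$ for $z\le0$ and $s^-=0$ for $z\ge1$. For $\Pi=P$ or $Q$ write
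\[
\Pi g=\mu\Pi s^++E_\Pi,\qquad E_\Pi=[\Pi,\mu]s^++\Pi(\mu s^-).
\]
The measure $d\mu$ has mass at most one and lives on $z\ge0$. Also $\|s^+\|\le A$ and $\|s^-\|\le A_1(1+z_-)$. Hence
\[
\|E_\Pi\|_\infty+\int(1+z_-)\|E_\Pi\|\le CA,\qquad\int\mu\big(\|\Pi s^-\|+\|(\Pi s^-)'\|\big)\le CA_1 .
\]
Because $w\mu$ is nondecreasing, $(w\mu Ps^+,(Ps^+)')\le0$. It follows that $(wPg,Ps')\le CAA_1$. Lemma \ref{flux} for $T_{0,\nu}$, with $\gamma$ fixed, gives $\|V\|_\psi^2\le CAA_1+CA\|V\|_\psi$ for every $a$. Thus $\sup|V|_a^2\le CAA_1$, and
\begin{equation}\label{hi}
\sup_a|V|_a^2\le CA(A+N),\qquad A_1\le C(A+N).
\end{equation}

\emph{Step 2: the energy of the long waves.} The same splitting gives
\[
(Qg,Qp)=\big(\mu Qs^++E_Q,\;(1-\mu)Qs^++Qs^--E_Q\big)\ge-CAA_1 .
\]
Pair $Q(g+\Lambda_\nu p)=s_0$ with $Qp$ and use Lemma \ref{long}(c). This gives $\int|k|\chi\|\hat p\|^2dk\le C(\Gamma^2\delta^{-3/2}+AA_1)$. By the Cauchy--Schwarz inequality,
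\begin{equation}\label{en}
\|p_r\|_\infty\le C\big(\Gamma\delta^{-3/4}+\sqrt{AA_1}\big)\qquad\text{for every }r .
\end{equation}

\emph{Step 3: blow-up.} By \eqref{hi} it suffices to show that $\Gamma+N\le CA$. Otherwise there is a sequence with $\delta\to0$, $\Gamma+N=1$, $A\to0$ and $\Gamma\to\bar\Gamma$. We choose a scale $R$ and a center $a$. If $\bar\Gamma>0$, take $R=1/\delta$ and $a=0$. If $\bar\Gamma=0$, take them so that $\|p_R(a)\|\ge R^{3/4}/2$. In the second case $R\delta\to0$ by \eqref{en}. Also $R\to\infty$, because $p_r=\Lambda_\nu^{-1}(s_0-g)_r\to0$ uniformly for each fixed $r$.

Along a subsequence $-a/R\to z_0\in[-\infty,\infty]$, and
\[
R^{-3/4}\big((\chi j)(a+Rz)-(\chi j)(a)\big)\to\re H(z)
\]
locally uniformly. Here $H$ is holomorphic in the upper half plane and $3/4$-H\"older continuous on its closure. For $z\ge0$ we have $|\chi j|\le C(A+\sup|V|_a)\to0$, so $\re H$ is constant on $z>z_0$.

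Next, differentiate the second relation in \eqref{dyadic}, rescale it, and test it with a fixed function in $C_c^\infty$. The total error is at most
\[
CR^{1/4}\sum_r\min\Big(\frac rR,\frac Rr\Big)\Big(\frac{\log2r}r+\nu r^{3/4}\Big)\le C\big(R^{-3/4}\log^22R+\nu R\big)\to0 .
\]
Since $\sigma=0$ on the negative half line, $c_v\partial_z^2\im H=\bar\Gamma\|n\|^2\vartheta'$ on $z<z_0$. As $H$ grows sublinearly, this integrates to
\begin{equation}\label{lim}
c_v\,\partial_z\im H=\bar\Gamma\|n\|^2\vartheta\qquad\text{on }z<z_0 .
\end{equation}

Suppose that $\bar\Gamma=0$. If $z_0$ is infinite, then $\re H$ or $\im H$ is constant on $\R$, and so $H$ is constant. If $z_0$ is finite, then $(H-H(z_0))^2$ is real on $\R$. It extends to an entire function bounded by $C|\zeta-z_0|^{3/2}$, which must vanish. But the choice of $(R,a)$ and the first bound in \eqref{dyadic} give $(\phi(D)\re H)(0)\ne0$. This is a contradiction.

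Suppose that $\bar\Gamma>0$, so that $z_0=0$. By \eqref{en} the dyadic pieces of $H$ are bounded, and hence $H(\zeta)=O(\log(2+|\zeta|))$. Cauchy's theorem gives $\int_\R(H-H(0))\zeta^{-3/2}d\zeta=0$. The real part of this identity is
\[
\int_{-\infty}^0\im\big(H-H(0)\big)|z|^{-3/2}dz=0 .
\]
Integrating by parts and using \eqref{lim} yields $\int_{-\infty}^0\vartheta|z|^{-1/2}dz=0$, contrary to the choice of $\vartheta$.
\end{proof}

\end{document}
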